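\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{inversionthm}{Inversion theorem}
\newtheorem*{fibrationthm}{Fibration theorem}
\newtheorem*{realizationthm}{Realization theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
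\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Jacobi inversion by submanifolds]{Jacobi inversion by submanifolds\\ and the Abel fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the moduli theorem of Dupont and Kamber, by which every gerbe with harmonic curvature on a compact oriented Riemannian $n$--manifold is the Abel gerbe of a simplicial cycle. For $1\le d\le n-2$, any single isotopy class of $d$--dimensional submanifolds covers a whole component of the harmonic Deligne cohomology, and the Abel map on this class is a Serre fibration. On the set of its regular points it is a smooth fibre bundle. It follows that the moduli theorem holds with embedded submanifolds in place of cycles, for all $n$--manifolds, exactly when $d\le 6$ or $d\ge n-2$. For $d=0$ we find the optimal number of points in the inversion theorem.
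\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the theory of linear equivalence of submanifolds which was begun by Hitchin \cite{Hi} and Chatterjee \cite{Ch}, and extended to cycles of all dimensions by Harvey--Lawson--Zweck \cite{HLZ} and Dupont--Kamber \cite{DK}. Throughout, $X$ is a closed connected oriented Riemannian manifold of dimension $n\ge2$. Unless stated otherwise, submanifolds are smooth, closed, oriented and embedded. They need not be connected.

A $d$--cycle $Z$ in $X$ determines its \emph{Abel gerbe} $A(Z)=[\Lambda_Z]$. This is an element of the group $\cH_\cD^{n-d}(X,\Z)$ of Deligne classes with harmonic curvature. The components $\Pic_h$ of this group are tori of dimension $b_{d+1}(X)$, indexed by $h\in H_d(X,\Z)$. The moduli theorem \cite[Theorem 6.14]{DK} asserts that $A$ is onto. Its proof finds an open set in the image and then uses the group law, so it gives no control over the multiplicities, the singularities or the topology of the cycles. Dupont and Kamber leave open, already in codimension three, whether submanifolds would be enough \cite[Example 6.13]{DK}.

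In Section \ref{sec:twists} we show that one may prescribe the cycle up to isotopy, and may even keep it fixed outside an arbitrarily small ball (Theorem \ref{thm:inversion}).

\begin{inversionthm}
Let $1\le d\le n-2$. Let $Z$ be an integral $d$--cycle which near some point $p$ is a non--zero multiple of a smooth submanifold through $p$, and let $U$ be a neighborhood of $p$. Then every element of $\Pic_{[Z]}$ is the Abel gerbe of a cycle obtained from $Z$ by an ambient isotopy supported in $U$.
\end{inversionthm}

On a Riemann surface much more than surjectivity is true: in large degrees the Abel map is a fibre bundle (see Section \ref{sec:classical}). Our main result, Theorem \ref{thm:main}, is the corresponding statement for submanifolds. It needs no hypothesis on the metric, the homology class or the isotopy class.

\begin{fibrationthm}
Let $1\le d\le n-2$, and let $\cG$ be an isotopy class of non--empty $d$--dimensional submanifolds of $X$, with the $C^\infty$ topology and with homology class $h$.
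\begin{enumerate}
\item The Abel map $A\colon\cG\to\Pic_h$ is a surjective Serre fibration.
\item Its restriction to the set $\cG^\circ$ of its regular points is a smooth locally trivial fibre bundle over all of $\Pic_h$.
\item In each fibre of $A$ the regular points form an open dense subset, whose inclusion is a weak homotopy equivalence.
\end{enumerate}
\end{fibrationthm}

Section \ref{sec:lifting} treats the regular points and Section \ref{sec:special} the critical ones. In Section \ref{sec:systems} we give examples and then prove the theorem. The examples show that the range of $d$ cannot be enlarged, that critical points occur, and that (1) becomes false if harmonic forms are replaced by arbitrary closed forms.

In the final Section \ref{sec:realization} we return to the question of Dupont and Kamber and answer it in all dimensions (Theorem \ref{thm:realization}).

\begin{realizationthm}
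Let $0\le d\le n-1$ and $\lambda\in\Pic_h$.
\begin{enumerate}
\item $\lambda$ is the Abel gerbe of a submanifold if and only if $h$ is the class of a submanifold.
\item For given $n$ and $d$, this holds for all $X$ and all $\lambda$ if and only if $d\le6$ or $d\ge n-2$.
\item In every case, $\lambda$ is the Abel gerbe of an integral cycle which is a smooth embedded submanifold outside the $(d-5)$--skeleton of a triangulation.
\end{enumerate}
\end{realizationthm}

Thus in codimension three submanifolds always suffice precisely when $n\le9$. For $d=0$ and $n\ge3$ we show that every class of degree $m\ge b_1(X)$ is represented by $m$ distinct points, and that this bound is optimal (Theorem \ref{thm:points}).

The topological input of the realization theorem is not new. It is due to Thom \cite{Th}, to Bohr--Hanke--Kotschick \cite{BHK}, whose examples already give the negative answer in codimension three for $n\ge10$, and to Almgren--Browder--Caldini--De Lellis \cite{ABCD}. What we add is that there is no further obstruction. Harmonic Deligne classes were also studied by Green--Mathai \cite{GM}. The differential of $A$ is an instance of the transgression to spaces of submanifolds considered in \cite{HV}, \cite{DJNV}. We know of no earlier inversion or fibration theorem within an isotopy class.

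Several devices in the proofs have well--known models. Gaining periods by spiralling is in the spirit of convex integration \cite{Gr}. Trivializing a submersion by complete vector fields goes back to Ehresmann, and criteria in terms of compact subsets were given in finite dimensions by Meigniez \cite{Me}. The placement of supports in Section \ref{sec:twists} is related to the dense forests of \cite{SW}, and the cancellation in Lemma \ref{lem:balanced} is Prouhet's method for equal sums of powers.

\section{The Abel map of a Riemann surface}\label{sec:classical}

We first describe the classical picture that serves as our guide; see \cite[Ch.~2]{GH}. Let $X$ be a compact Riemann surface of genus $g$. The Abel map
\[
\Sym^m X\longrightarrow \Pic_m
\]
sends an effective divisor of degree $m$ to its line bundle. By Abel's theorem its fibres are the complete linear systems. By Jacobi's inversion theorem it is onto for $m\ge g$. For $m\ge 2g-1$ it is a bundle of projective spaces \cite{Ma}.

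A divisor consisting of distinct points is a critical point of the Abel map exactly when it is \emph{special}, that is, when some non--zero harmonic $1$--form vanishes at all of its points. At special divisors the dimension of the linear system jumps, and the condition $m\ge2g-1$ serves to exclude them. Special submanifolds exist in higher dimensions as well. We shall see that there they do not destroy the homotopy lifting property.

\section{Review of Abel gerbes and spaces of submanifolds}\label{sec:review}

\subsection{Abel gerbes}

Let $\cH$ be the space of harmonic $(d+1)$--forms with the $L^2$ inner product, let $S\subset\cH$ be its unit sphere, and put $b=\dim\cH$. The periods over integral $(d+1)$--cycles form a lattice $L\subset\cH^*$, and $\Jac=\cH^*/L$ is the Jacobi torus. There is an exact sequence (\cite[Section 6]{DK}, \cite[Lemma 3.3]{GM})
\[
0\to\Jac\to\cH_\cD^{n-d}(X,\Z)\xrightarrow{\ c\ }H^{n-d}(X,\Z)\to0 ,
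\]
where $c$ is the characteristic class. We write $\Pic_h$ for the fibre of $c$ over the Poincar\'e dual of $h$.

Since we shall move cycles by isotopies, we need Abel gerbes without reference to a triangulation. By an integral cycle we mean an integral current without boundary. According to \cite{HLZ}, \cite{HL}, a Deligne class of degree $n-d$ is a current $F$ of degree $n-d-1$ for which $dF$ is a smooth form minus an integral cycle, taken modulo exact and integral currents. If $G$ is Green's operator and $\delta_Z$ the current of $Z$, then $F_Z=-d^*G\delta_Z$ satisfies $dF_Z=\eta_Z-\delta_Z$ with $\eta_Z$ harmonic. Let $A(Z)$ be its class.

For a simplicial cycle this is the class $[\Lambda_Z]$ of \cite[Theorem 4.1]{DK}. Indeed, both classes have curvature $\eta_Z$, and both are given by the smooth form $F_Z$ away from $Z$. Every $(n-d-1)$--cycle is homologous to one which misses $Z$, so they have the same holonomy.

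The map $A$ is additive, and $A(Z)\in\Pic_{[Z]}$. If $Z=\partial\Gamma$, the Hodge decomposition of $\delta_\Gamma$ shows that $F_Z$ is equivalent, up to sign, to the harmonic part of $\delta_\Gamma$. We normalize the sign of the inclusion of $\Jac$ so that
\begin{equation}\label{eq:abel}
A(\partial\Gamma)=\Bigl[\theta\mapsto\int_\Gamma\theta\Bigr]\in\Jac .
\end{equation}
This is Abel's theorem. In particular, if the isotopy $\varphi_t$ with $\varphi_0=\id$ has velocity field $\xi_t$, then
\begin{equation}\label{eq:variation}
A(\varphi_1M)-A(M)=\Bigl[\theta\mapsto\int_0^1\!\!\int_{\varphi_tM}\iota_{\xi_t}\theta\;dt\Bigr].
\end{equation}

We shall also use the unique continuation theorem of \cite{AKS}: \emph{a harmonic form on $X$ which vanishes to infinite order at one point is zero.}

\subsection{Special submanifolds}

From here to the end of Section \ref{sec:special} we assume $1\le d\le n-2$. We also assume $b\ge1$, since for $b=0$ the inversion and fibration theorems are trivial.

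Fix a non--empty closed oriented $d$--manifold $M_0$. The $C^r$ embeddings $M_0\to X$ form a Banach manifold $E^r$ for $1\le r<\infty$, and a Fr\'echet manifold $E^\infty$ for $r=\infty$. The map $f\mapsto f(M_0)$ makes $E^\infty$ a smooth principal $\Diff_+(M_0)$--bundle over the manifold of submanifolds of type $M_0$ (\cite[Section 44]{KM}, \cite{HV}). The components of the base are the isotopy classes $\cG$. We often write $f$ in place of $f(M_0)$, and we denote by $\tau_p$ the unit tangent $d$--vector of a submanifold at $p$.

\begin{definition}
A $C^1$ submanifold $M$ is \emph{non--special in} an open set $U\subset X$ if for every non--zero $\theta\in\cH$ there are $p\in M\cap U$ and $v\in T_pX$ with $\theta(v\wedge\tau_p)\ne0$. If this holds for $U=X$, we call $M$ \emph{non--special}, and otherwise \emph{special}.
\end{definition}

Since $S$ is compact, the non--special embeddings form an open set $E^r_\circ\subset E^r$. By \eqref{eq:variation} we have $dA_M(\xi)(\theta)=\int_M\iota_\xi\theta$. Hence the set $\cG^\circ$ of regular points of $A$ is the set of non--special members of $\cG$.

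\begin{lemma}\label{lem:generic}
If an open set $U$ meets the submanifold $M$, then an isotopy supported in $U$ makes $M$ non--special in $U$.
\end{lemma}

\begin{proof}
Let $N(M)$ be the space of $\theta\in\cH$ with $\theta(\,\cdot\wedge\tau_p)=0$ for all $p\in M\cap U$. It is already cut out by finitely many points $p_i$. Suppose $0\ne\theta\in N(M)$, and choose a ball $B\subset U$ which meets $M$ and contains no $p_i$. By unique continuation, $\theta(\,\cdot\wedge\tau)\ne0$ for some $d$--plane $\tau$ at some point of $B$. An isotopy supported in $B$ carries a tangent plane of $M$ to $\tau$. This lowers $\dim N(M)$, and we repeat the step until $N(M)=0$.
\end{proof}

\section{Twists and the inversion theorem}\label{sec:twists}

We want flows which change the periods of $M$ at a definite rate for all time.

\subsection{Twists}

Let $R_u$ be the rotation of $\R^n$ through the angle $u$ in the first two coordinates, and let $\varrho=y_1\partial_2-y_2\partial_1$ be its generator.

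\begin{definition}
A \emph{twist} is a vector field on $X$ which has the form $\xi=a\varrho$ in some chart and vanishes elsewhere, where $a\ge0$ is a smooth $R_u$--invariant function with compact support in the chart. For a $C^1$ submanifold $M$ and a $(d+1)$--form $\theta$ we put
\[
\mu_\xi(M,\theta)=\int_M a\,\min_u\,(R_u^*\iota_\varrho\theta)(\tau)\;d\vol .
\]
\end{definition}

The integrand is positively homogeneous in $\tau$, so the integral may be computed in any oriented parametrization.

\begin{lemma}\label{lem:twist}
We have $\int_M\iota_\xi\theta\ge\mu_\xi(M,\theta)$. The number $\mu_\xi(M,\theta)$ does not change when $M$ is moved by the flow of $\xi$, or by an isotopy whose support is disjoint from that of $\xi$.
\end{lemma}

\begin{proof}
For the inequality take $u=0$. The flow of $\xi$ is $\varphi_t(y)=R_{ta(y)}y$. It preserves $a$, and $d\varphi_t(w)=R_{ta}(w+t\,da(w)\varrho)$. The forms $\omega_u=R_u^*\iota_\varrho\theta$ satisfy $\iota_\varrho\omega_u=0$. Therefore $\varphi_t^*\omega_u$ and $\omega_{u+ta(y)}$ agree at the point $y$, and the minimum over $u$ is unchanged. The last assertion is clear.
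\end{proof}

The next lemma is the place where $n-d\ge2$ is needed.

\begin{lemma}\label{lem:local}
Let $f_0\in E^1$ and $\theta_0\in\cH$, and suppose that $\theta_0(\,\cdot\wedge\tau_p)\ne0$ at a point $p\in f_0(M_0)\cap U$, where $U$ is open. Then there are an embedded arc $\gamma\colon[0,1]\to M_0$ and a neighborhood $\cN$ of $(f_0,\theta_0)$ in $E^1\times\cH$ with the following property.

For every $\delta>0$ there is a finite family of twists with disjoint supports in $U$ such that, whenever $(f,\theta)\in\cN$ and $q$ lies on $f\circ\gamma$, some member $\xi$ is supported in the ball $B(q,\delta)$ and has $\mu_\xi(f,\theta)>0$.
\end{lemma}

\begin{proof}
Choose an oriented basis $t_1,\dots,t_d$ of the tangent plane $P$ at $p$, a vector $v$ with $\theta_0(v,t_1,\dots,t_d)=1$, and a vector $w$ independent of $v$ and $P$. For small $\eps>0$ put
\[
e_1=t_1-\eps w,\quad e_2=v,\quad e_3=\eps w,\quad e_{i+2}=t_i\quad(2\le i\le d).
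\]
Complete these vectors to a basis, and take a chart in $U$, centered at $p$, which has this basis as coordinate vectors at $p$. We use the Euclidean metric of the chart, and write $\theta_*$ for the constant form $\theta_0(p)$.

The plane $P$ is spanned by $o=e_1+e_3$ and $t_2,\dots,t_d$. The circle $\{R_uo\}$ meets $P$ only in $o$. At the point $o$ we have, uniformly in $u$,
\begin{align*}
(R_u^*\iota_\varrho\theta_*)(t_1,\dots,t_d)
&=\theta_*(R_ue_2,\,R_ue_1+e_3,\,t_2,\dots,t_d)\\
&=\theta_*(e_2,e_1,t_2,\dots,t_d)+\theta_*(R_ue_2,e_3,t_2,\dots,t_d)=1+O(\eps).
\end{align*}
Fix $\eps$ so that this is positive. Choose an invariant function $a\ge0$ with $a(o)>0$, supported in $B(0,2)$ and so close to the circle that the same expression is positive on all of $P\cap\supp a$. Then $\mu_{a\varrho}(P,\theta_*)>0$. By continuity there is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:model}
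\mu_{a\varrho}(M,\theta)>0
\end{equation}
whenever $|\theta-\theta_*|\le\eta$ on $B(0,2)$ and $M$ coincides in $B(0,2)$ with the oriented graph of a map $P\cap B(0,2)\to P^\perp$ whose size and slope are at most $\eta$.

By Kronecker's theorem there is a rotated copy $\Xi$ of the lattice $5\Z^n$ such that the line $\R o$ is dense in $\R^n/\Xi$. Hence there is $T$ such that every segment of length $T$ in the direction $o$ passes within $\eta/2$ of $\Xi$. Choose a small box $Q=Q'\times Q''\subset P\times P^\perp$ around $p$, a short arc $\gamma$ through $f_0^{-1}(p)$, and then $\cN$, so that for all $(f,\theta)\in\cN$:
\begin{itemize}
\item $|\theta-\theta_*|\le\eta$ on $Q$;
\item $f(M_0)\cap Q$ is an oriented graph over $Q'$ of slope at most $\eta/(2T+6)$;
\item $f\circ\gamma$ lies in a fixed compact subset of $Q$.
\end{itemize}
For small $\rho>0$ and each $y\in\rho\Xi$ with $B(y,2\rho)\subset Q$, transplant $a\varrho$ to this ball by the map $y'\mapsto y+\rho y'$. These twists have disjoint supports.

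Let $q$ lie on $f\circ\gamma$. There is $y\in\rho\Xi$ with $|y-q|\le(T+1)\rho$ and $\dist(y,q+P)\le\eta\rho/2$. Over the disc of radius $(T+3)\rho$ around the projection of $q$, the graph stays within $\eta\rho/2$ of $q+P$. After rescaling, \eqref{eq:model} therefore applies to the twist at $y$. Its support lies in $B(q,\delta)$ if $\rho$ is small enough, independently of $f$ and $q$.
\end{proof}

\subsection{Compact families}

Twists coming from different charts must be kept apart. For this we use that $d\ge1$.

\begin{lemma}\label{lem:slabs}
Given a $C^1$--compact family of embedded arcs in $X$ and an integer $l$, there are disjoint open sets $W_1,\dots,W_l\subset X$ and $\delta>0$ such that every arc of the family contains, for each $i$, a point $q$ with $B(q,\delta)\subset W_i$.
\end{lemma}

\begin{proof}
Embed $X$ in some $\R^m$ and put $H(y)=\sum_i3^{-i}\sin y_i$. On any line, the first non--constant term of this sum oscillates more than all later terms together. So $H$ is not constant on any line, nor, being analytic, on any segment. By periodicity and compactness its oscillation on every unit segment is at least $2c$, for some $c>0$.

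If $\kappa$ is large, each arc of the family, magnified by the factor $\kappa$, contains a subarc uniformly close to a unit segment. Then the values of $H_\kappa(y)=H(\kappa y)$ on each arc contain an interval of length $c$. Put $\eps=c/(l+2)$, and let $W_i$ be the set of points of $X$ at which $H_\kappa$ lies in an interval $(j\eps,(j+1)\eps)$ with $j\equiv i\bmod l$. Every arc meets every $W_i$, and compactness gives $\delta$.
\end{proof}

\begin{proposition}\label{prop:twists}
Let $K\subset E^1$ be a compact set of embeddings which are non--special in $U$. Then there are twists $\xi_1,\dots,\xi_N$ with disjoint supports in $U$, and $c>0$, such that
\[
\mu(f):=\min_{\theta\in S}\,\max_j\,\mu_{\xi_j}(f,\theta)>c\qquad\text{for all }f\in K .
\]
\end{proposition}

\begin{proof}
Cover $K\times S$ by finitely many of the neighborhoods $\cN_1,\dots,\cN_l$ of Lemma \ref{lem:local}, with arcs $\gamma_1,\dots,\gamma_l$. Apply Lemma \ref{lem:slabs} to the family of all arcs $f\circ\gamma_i$, $f\in K$. With the resulting $\delta$, take the family of twists belonging to $\cN_i$ and keep those supported in $W_i$. All the twists kept have disjoint supports, and for each $(f,\theta)\in K\times S$ one of them has $\mu_\xi(f,\theta)>0$. Compactness gives $c$.
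\end{proof}

The twists $\xi_j$ commute, so they generate an action $\varphi_q$, $q\in\R^N$, on $X$. By Lemma \ref{lem:twist},
\begin{equation}\label{eq:invariant}
\mu(\varphi_q\circ f)=\mu(f)\qquad\text{for all }q\in\R^N .
\end{equation}
Define $D=D(f)\colon\R^N\to\cH^*$ by $(Dq)(\theta)=\sum_jq_j\int_{M_0}f^*\iota_{\xi_j}\theta$. If $\mu(f)>c$, then Lemma \ref{lem:twist} gives $|D^*\theta|\ge c|\theta|$. Consequently, for $e\in\cH^*$, the vector
\begin{equation}\label{eq:rightinverse}
\alpha(f)=D^*(DD^*)^{-1}e\qquad\text{satisfies}\qquad D\alpha(f)=e,\quad|\alpha(f)|\le|e|/c .
\end{equation}

\begin{theorem}[Inversion theorem]\label{thm:inversion}
Let $Z$ be an integral $d$--cycle which near $p$ is a non--zero multiple of a smooth submanifold through $p$. For every neighborhood $U$ of $p$ and every $\lambda\in\Pic_{[Z]}$ there is an isotopy $\psi_t$ of $X$, compactly supported in $U$, with $\psi_0=\id$ and $A((\psi_1)_*Z)=\lambda$.
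\end{theorem}

\begin{proof}
First let $Z=f(M_0)$ be a submanifold. By Lemma \ref{lem:generic} we may assume that it is non--special in $U$. Choose $e\in\cH^*$ representing $\lambda-A(f)$, and apply Proposition \ref{prop:twists} to $K=\{f\}$. By \eqref{eq:invariant} and \eqref{eq:rightinverse}, the equation $\dot q=\alpha(\varphi_q\circ f)$ on $\R^N$ has a smooth bounded right hand side. Its solution with $q(0)=0$ exists for all time, and \eqref{eq:variation} gives $A(\varphi_{q(1)}\circ f)=\lambda$.

In general we shrink $U$ so that $Z$ agrees in $U$ with $mM$, where $m\ne0$ and $M$ is an embedded sphere through $p$. For $\psi$ compactly supported in $U$ we have $\psi_*Z-Z=m(\psi M-M)$. Since multiplication by $m$ maps $\Jac$ onto itself, the first case applies.
\end{proof}

\section{Lifting the translations of the Jacobi torus}\label{sec:lifting}

The aim of this section is the following statement.

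\begin{theorem}\label{thm:lifting}
There is a smooth map $\Phi\colon\cH^*\times E^\infty_\circ\to E^\infty_\circ$ such that $\Phi_0=\id$ and
\[
A(\Phi_ef)=A(f)+[e].
\]
Each $\Phi_e$ is a diffeomorphism commuting with $\Diff_+(M_0)$, and $\Phi_e^{-1}(f)$ is smooth in $(e,f)$.
\end{theorem}

We need a class of vector fields on $E^\infty$ which can be integrated. For a smooth function $\psi$ on the bundle of oriented tangent $d$--planes of $X$, put $I_\psi(f)=\int_{f(M_0)}\psi(\tau)\,d\vol$. These functions are smooth on every $E^r$. A \emph{cylinder function} is a smooth function of finitely many $I_\psi$. The topology on $E^1$ generated by the $I_\psi$ will be called \emph{weak}. We note two facts.

\smallskip\noindent
(a) \emph{The function $\mu$ of Proposition \ref{prop:twists} is weakly continuous.} The volume $I_1$ is weakly continuous, so by uniform approximation $I_\psi$ is weakly continuous for every continuous $\psi$. Now $\mu_\xi(\,\cdot\,,\theta)=I_{\psi_\theta}$, where $\psi_\theta$ is continuous and $\sup|\psi_\theta-\psi_{\theta'}|\le C|\theta-\theta'|$. The claim follows since $S$ is compact.

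\smallskip\noindent
(b) \emph{If $K\subset E^1$ is compact and $O\supset K$ is weakly open, there is a cylinder function $\chi\colon E^1\to[0,1]$ with $\chi=1$ on $K$ and $\supp\chi\subset O$.} Covering $K$ by finitely many basic open sets, we find $I=(I_{\psi_1},\dots,I_{\psi_l})$ and an open set $O'\subset\R^l$ with $K\subset I^{-1}(O')\subset O$. We compose $I$ with a bump function.

\smallskip
Call a vector field \emph{admissible} if it is a finite sum
\[
V(f)=\sum_j\alpha_j(f)\;\xi_j\circ f ,
\]
where the $\xi_j$ are smooth vector fields on $X$ and the $\alpha_j$ are bounded cylinder functions. Such a field is smooth on each Banach manifold $E^r$. An integral curve has the form $f_t=\psi_t\circ f_0$, where $\psi_t$ is the isotopy of $X$ with velocity $\sum_j\alpha_j(f_t)\xi_j$. As the coefficients are bounded, $\psi_t$ converges to a diffeomorphism at any finite end of the interval of existence. Hence $V$ is complete on every $E^r$. The flows for different $r$ are compatible, so they define a smooth flow on $E^\infty$. It commutes with $\Diff_+(M_0)$.

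We say that $V$ \emph{lifts $e$ on} $O\subset E^1$ if $O$ is invariant under the flow of $V$ and
\[
\sum_j\alpha_j(f)\int_{M_0}f^*\iota_{\xi_j}\theta=e(\theta)\qquad\text{for all }f\in O,\ \theta\in\cH .
\]

\begin{lemma}\label{lem:compactlift}
For $e\in\cH^*$ and a compact set $K\subset E^1_\circ$, there is an admissible field $W$ which lifts $e$ on a weakly open set $O$ with $K\subset O\subset E^1_\circ$.
\end{lemma}

\begin{proof}
Take the twists of Proposition \ref{prop:twists} with $U=X$, and let $O=\{\mu>c\}$. The entries of the matrix $D(f)$ are of the form $I_\psi(f)$. Multiply $D^*(DD^*)^{-1}e$ by a smooth function of $D$, with values in $[0,1]$, which is $1$ where $\min_S|D^*\theta|\ge c$ and $0$ where $\min_S|D^*\theta|\le c/2$. The components $\alpha_j$ of the product are bounded cylinder functions. By (a), \eqref{eq:invariant} and \eqref{eq:rightinverse}, $W=\sum\alpha_j\xi_j$ and $O$ have the required properties.
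\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifting}]
Fix $e\in\cH^*$. By the Arzel\`a--Ascoli theorem, each point of $E^\infty_\circ$ has a neighborhood whose $C^1$ closure is a compact subset of $E^1_\circ$. Since $E^\infty_\circ$ is second countable, countably many such neighborhoods cover it. Call their $C^1$ closures $B_1,B_2,\dots$

We construct compact sets $K_i$, weakly open sets $O_i$ with $K_i\subset O_i\subset E^1_\circ$, and admissible fields $V_i$ lifting $e$ on $O_i$. For $K_1=B_1$ we use Lemma \ref{lem:compactlift}. Given the data for $i$, let $L_i\subset O_i$ be the compact set swept out by $K_i$ under the flow of $V_i$ for $|t|\le i$. Put $K_{i+1}=L_i\cup B_{i+1}$, and let $W$ and $O_{i+1}$ be given by Lemma \ref{lem:compactlift} for this set. By (b) choose $\chi$ with $\chi=1$ on $L_i$ and $\supp\chi\subset O_i\cap O_{i+1}$, and put
\[
V_{i+1}=\chi V_i+(1-\chi)W .
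\]
Near any point outside $O_{i+1}$ we have $V_{i+1}=W$, and no trajectory of $W$ enters or leaves $O_{i+1}$. So $O_{i+1}$ is invariant under $V_{i+1}$, and $V_{i+1}$ lifts $e$ on it.

Since $V_{i+1}=V_i$ on $L_i$, the flows of all $V_j$ with $j\ge i$ agree on $K_i$ for $|t|\le i$. As $K_i\supset B_1\cup\dots\cup B_i$, these flows stabilize near every point of $\R\times E^\infty_\circ$. The limit is a smooth flow $\Phi^e_t$ on $E^\infty_\circ$ which commutes with $\Diff_+(M_0)$. By \eqref{eq:variation} it satisfies $A(\Phi^e_tf)=A(f)+[te]$.

Finally, choose a basis $e_1,\dots,e_b$ of $\cH^*$, and for $e=\sum t_ie_i$ put $\Phi_e=\Phi^{e_1}_{t_1}\circ\dots\circ\Phi^{e_b}_{t_b}$.
\end{proof}

\section{Deformations of special submanifolds}\label{sec:special}

It is easy to perturb a submanifold so that it becomes non--special. We have to do this without changing its Abel gerbe, although the implicit function theorem is not available at the starting point.

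\begin{theorem}\label{thm:deformation}
Let $I$ be a compact cube and $s\mapsto f_s$ a continuous map $I\to E^\infty$. Then there is a continuous family $f_{s,t}\in E^\infty$, $0\le t\le1$, such that $f_{s,0}=f_s$, $A(f_{s,t})=A(f_s)$, and $f_{s,t}$ is non--special for $t>0$.
\end{theorem}

We first solve the problem for a space of polynomial forms. We then show that harmonic forms approach this space under a suitable rescaling.

\subsection{A mean value property}

Put $k=n-d$, and use coordinates $(z,x)\in\R^d\times\R^k$. Let $\theta$ be a closed $(d+1)$--form and let $u\colon\R^d\to\R^k$ be smooth with compact support. Let $F_\theta(u)$ be the integral of $\theta$ over the chain $(t,z)\mapsto(z,tu(z))$, $0\le t\le1$. Define $G_\theta(u)\colon\R^d\to\R^k$ by
\[
G_\theta(u)(z)\cdot w=\theta_{(z,u(z))}\bigl(w,\;\partial_{z_1}+\partial_1u,\;\dots,\;\partial_{z_d}+\partial_du\bigr),\qquad w\in\R^k .
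\]
By Stokes' theorem, the derivative of $F_\theta$ at $u$ in the direction $w$ is $\int G_\theta(u)\cdot w\,dz$.

Write $\theta_i=\theta(\partial_{x_i},\partial_{z_1},\dots,\partial_{z_d})$. Let $\cP_N$ be the space of closed $(d+1)$--forms with polynomial coefficients of degree at most $N$ which satisfy
\begin{equation}\label{eq:div}
\sum_{i=1}^k\frac{\partial\theta_i}{\partial x_i}=0 .
\end{equation}
This space is preserved by translations and dilations in $z$, and by dilations and orthogonal maps in $x$.

\begin{lemma}\label{lem:mean}
There are $g_1,\dots,g_l\in O(k)$ such that $\sum_ig_i^*\theta=0$ for all $\theta\in\cP_N$.
\end{lemma}

\begin{proof}
Suppose that $\theta\in\cP_N$ is $O(k)$--invariant. At a point with $x\ne0$, the reflections fixing $x$ show that $\theta$ involves no differential $dx$ orthogonal to $x$. Hence
\[
\theta=a(z,|x|)\sum_ix_i\,dx_i\wedge dz_1\wedge\dots\wedge dz_d .
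\]
By \eqref{eq:div} the smooth radial field $ax$ has zero flux through every sphere around $0\in\R^k$, so $\theta=0$. Thus the average of $g^*$ over $O(k)$ is the zero endomorphism of $\cP_N$.

By a theorem of Seymour and Zaslavsky \cite{SZ}, the mean of a continuous $\R^m$--valued function on a compact path--connected space, for a probability measure of full support, equals its unweighted mean over some finite set. Apply this to the function $g\mapsto g^*+(g\sigma)^*$ on $SO(k)$, where $\sigma$ is a fixed reflection.
\end{proof}

\begin{lemma}\label{lem:balanced}
For every $N$ and every open ball $B\subset\R^d$ there is $u\in C_c^\infty(B,\R^k)$ such that, for all non--zero $\theta\in\cP_N$,
\begin{equation}\label{eq:balanced}
F_\theta(u)=0\qquad\text{and}\qquad G_\theta(u)\not\equiv0\ \text{ on }B .
\end{equation}
Every positive multiple of $u$ has the same properties.
\end{lemma}

\begin{proof}
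By the symmetries of $\cP_N$, the last assertion is automatic, and it suffices to find $u$ for some ball.

For $\theta\ne0$, the value $G_\theta(u)(z)$ is a polynomial in $z$, $u(z)$ and $du(z)$. It is not the zero polynomial, because the tangent planes of graphs form an open set of $d$--planes, each complementary to $\R^k$. Since $\cP_N$ has finite dimension, we obtain the second condition in \eqref{eq:balanced}, for all $\theta\neq0$ and some ball $B$, by prescribing the $1$--jet of $u$ at finitely many distinct points.

Choose $c_1,\dots,c_l\in\R^d$ so that the balls $B+c_i$ are disjoint, and put
\[
u'(z)=\sum_ig_i\,u(z-c_i),
\]
with $g_i$ as in Lemma \ref{lem:mean}. The second condition holds for $u'$ on any ball containing the $B+c_i$. Moreover $F_\theta(u')=F_{T\theta}(u)$, where $T$ is the sum of the pull--backs by the maps $(z,x)\mapsto(z+c_i,g_ix)$. Translations do not change the terms of highest degree in $z$. By Lemma \ref{lem:mean}, $T$ therefore lowers the degree of the coefficients in $z$, and annihilates the forms whose coefficients do not depend on $z$. After $N+1$ such steps the first condition holds as well.
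\end{proof}

\subsection{Rescaling harmonic forms}

Let $f_s$ be as in Theorem \ref{thm:deformation}. Choose oriented coordinates $z$ on a ball in $M_0$. Over this ball choose orthonormal frames $\nu_{s,1},\dots,\nu_{s,k}$ of the normal bundle of $f_s$, depending continuously on $s$ in the $C^\infty$ topology. This is possible because $I$ is contractible. The maps
\[
\Psi_s(z,x)=\exp_{f_s(z)}\Bigl(\sum_ix_i\,\nu_{s,i}(z)\Bigr)
\]
are charts on a neighborhood of $0$ which is independent of $s$. For $0<\delta<1$ and $r\ge1$, let $H(s,\delta,r)$ be the pull--back of $\cH$ by
\[
(z,x)\mapsto\Psi_s(\delta z,\delta^rx).
\]
By unique continuation this space is isomorphic to $\cH$. The domain of its elements exhausts $\R^d\times\R^k$ as $\delta\to0$.

\begin{lemma}\label{lem:blowup}
There are integers $N_1\le N_2\le\cdots$ with the following property. Let $\delta_j\to0$, $s_j\in I$, $r_j\in[1,R+1]$, and let $\vartheta_j\in H(s_j,\delta_j,r_j)$ be non--zero. Then, after multiplication by positive constants, a subsequence of $\vartheta_j$ converges in $C^\infty_{\mathrm{loc}}$ to a non--zero element of $\cP_{N_R}$.
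\end{lemma}

\begin{proof}
By unique continuation and the compactness of $I\times S$, there are $N_0$ and $c>0$ such that for all $(s,\theta)\in I\times S$ some Taylor coefficient of $\Psi_s^*\theta$ at $0$, of order at most $N_0$, has size at least $c$. Put $N_R=(R+1)(N_0+d+1)$.

After rescaling, this coefficient has size at least $c\delta^{N_R}$. The rescaled remainder of the Taylor polynomial of order $N_R$ is $O(\delta^{N_R+1})$, in every $C^m$ norm on compact sets. We divide $\vartheta_j$ by the size of its largest Taylor coefficient of order at most $N_R$. A subsequence then converges to a non--zero closed polynomial form of degree at most $N_R$, and we may assume that $s_j$ converges too.

It remains to verify \eqref{eq:div}. Write $\Psi_s^*\theta=\sum\theta_{JK}\,dx^J\wedge dz^K$, where $|J|+|K|=d+1$ and hence $|J|\ge1$. Let $g$ be the metric in this chart, and let $Y^i$ be $\sqrt{\det g}$ times the contravariant component of $\theta$ with indices $(x_i,z_1,\dots,z_d)$. The component of the equation $d^*\theta=0$ with upper indices $(z_1,\dots,z_d)$ reads
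\[
\sum_i\partial Y^i/\partial x_i=0 .
\]
Along $x=0$ the matrix $g$ is block diagonal, and its $x$--block is the identity. So the mixed entries of $g^{-1}$ are $O(|x|)$. In the minor of $g^{-1}$ which multiplies $\theta_{JK}$ in $Y^i$, every term contains at least $|J|-1$ mixed entries. Thus, with a continuous function $c_s(z)>0$,
\[
Y^i=c_s(z)\,\theta_i+\sum_{|J|=1}O(|x|)\,\theta_{JK}+\sum_{|J|\ge2}O(|x|^{|J|-1})\,\theta_{JK}.
\]
The rescaled form $\vartheta$ has coefficients $\vartheta_{JK}=\delta^{r|J|+|K|}\theta_{JK}(\delta z,\delta^rx)$. Since $d-|K|=|J|-1$, we get on compact sets
\[
\delta^{r+d}\,Y^i(\delta z,\delta^rx)=c_s(\delta z)\,\vartheta_i+\sum_{J,K}O(\delta)\,\vartheta_{JK}.
\]
The left hand side is divergence free in $x$. This property passes to locally uniform limits in the sense of distributions, which proves \eqref{eq:div}.
\end{proof}

\subsection{The deformation}

\begin{proof}[Proof of Theorem \ref{thm:deformation}]
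Choose two disjoint balls in the unit ball of $\R^d$. For each integer $R\ge1$ let $u_R$ be given by Lemma \ref{lem:balanced} for $N=N_R$, using the two balls alternately. For $R\le r\le R+1$ put
\[
u_r=(R+1-r)\,u_R+(r-R)\,u_{R+1}.
\]
The summands have disjoint supports, so $u_r$ satisfies \eqref{eq:balanced} for $\cP_{N_R}$ and the unit ball. Fix a smooth compactly supported function $\chi\ge0$ on $\R^d$ which is positive on the unit ball. On $H=H(s,\delta,r)$ define
\[
w_\vartheta=\chi\,G_\vartheta(u_r),\qquad
\langle\vartheta,\vartheta'\rangle=\int w_\vartheta\cdot G_{\vartheta'}(u_r)\,dz .
\]

Fix $R$. By \eqref{eq:balanced}, the same formula defines an inner product on $\cP_{N_R}$, which is continuous in $r\in[R,R+1]$. Lemma \ref{lem:blowup} therefore shows that $\langle\,,\rangle$ is positive definite on $H$ for small $\delta$. It also shows that every sequence of unit vectors, with $\delta\to0$, has a subsequence converging in $C^\infty_{\mathrm{loc}}$ to an element of $\cP_{N_R}$. Hence, as $\delta\to0$, uniformly in $s\in I$ and $r\in[R,R+1]$:
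\begin{enumerate}
\item the unit vectors $\vartheta\in H$ stay bounded in every $C^m$ norm on compact sets;
\item for these vectors, $F_\vartheta(u_r)\to0$.
\end{enumerate}
For small $\delta$ define a map $\Theta$ from the unit ball of $H$ to $H$ by
\[
\langle\Theta(\vartheta),\vartheta'\rangle=F_{\vartheta'}(u_r+w_\vartheta)\qquad\text{for all }\vartheta'\in H .
\]
Then $d\Theta(0)=\id$. By (1) the second derivative of $\Theta$ is bounded by a constant $C_R\ge1$, and by (2) we have $|\Theta(0)|\le1/(4C_R)$ for small $\delta$. So $\vartheta\mapsto\vartheta-\Theta(\vartheta)$ is a contraction of the ball of radius $1/(2C_R)$. Its iterates, starting at $0$, converge to a zero $\vartheta_0$ of $\Theta$, at which $d\Theta$ is invertible. This zero is continuous in $(s,\delta,r)$. The iterates do not involve $R$, so the two definitions at an integer value of $r$ agree.

Put $v=u_r+w_{\vartheta_0}$, and replace $f_s$ on the coordinate ball by
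\begin{equation}\label{eq:graph}
z\mapsto\Psi_s\bigl(z,\;\delta^r\,v(z/\delta)\bigr).
\end{equation}
For small $\delta$ the result is a section of a tubular neighborhood of $f_s$, hence an embedding. We have $F_{\vartheta'}(v)=0$ for all $\vartheta'\in H$, so by \eqref{eq:abel} the new embedding has the same Abel gerbe as $f_s$. Since $d\Theta(\vartheta_0)$ is invertible, $G_{\vartheta'}(v)\not\equiv0$ for every $\vartheta'\ne0$. Thus it is non--special.

For $r\in[R,R+1]$ and $m\le R-1$, the $m$--th derivatives of $\delta^rv(z/\delta)$ are bounded by $\delta\|v\|_{C^m}$. By (1) we can choose a continuous function $\delta(r)>0$ on $[1,\infty)$, so small on each interval $[R,R+1]$ that the construction applies and that $\delta^rv(z/\delta)$ has $C^{R-1}$ norm at most $1/R$ for all $s$. For $t>0$ let $f_{s,t}$ be the embedding \eqref{eq:graph} with $r=1/t$ and $\delta=\delta(r)$. As $t\to0$ it converges to $f_s$ in every $C^m$ norm, uniformly in $s$.
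\end{proof}

\section{Linear systems of submanifolds}\label{sec:systems}

For $M\in\cG$, the \emph{linear system} $|M|$ is the set of submanifolds which are isotopic and linearly equivalent to $M$. It is the fibre of $A\colon\cG\to\Pic_h$ through $M$. We begin with some examples which show the scope of the main theorem and the need for its hypotheses.

\subsection{Examples}

\begin{example}[Spheres]
Let $1\le d\le n-2$ and let $U\subset X$ be a non--empty open set. Apply Theorem \ref{thm:inversion} to the boundary of a small $(d+1)$--disc in $U$. It shows that every point of $\Jac$ is the period vector of a single embedded disc in $U$. So every topologically trivial flat gerbe is the Abel gerbe of one unknotted sphere.
\end{example}

\begin{example}[The cases $d=0$ and $d=n-1$]
The isotopy class of a point is $X$, which cannot cover $\Pic_1$ when $b_1(X)>n$. For $d=n-1$ we have $\Jac=\R/\Z$, and the Abel gerbe of the boundary of a ball is the fraction of the volume of $X$ which it encloses. On this isotopy class the value $0$ is omitted. Thus surjectivity fails at both ends of the range of $d$.
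\end{example}

\begin{example}[Flat tori]\label{ex:torus}
Let $X=\R^n/\Z^n$, let $1\le d\le n-2$, and let $M$ be the torus of the first $d$ coordinates. The harmonic form $\theta=dy_2\wedge\dots\wedge dy_{d+2}$ satisfies $\theta(\,\cdot\wedge\tau)=0$ along $M$. So $M$ is special, and $A$ is not a smooth fibre bundle on the whole isotopy class of $M$.
\end{example}

\begin{example}[Closed forms]
Suppose that $b\ge1$ and that we define periods by arbitrary closed representatives of a basis of $H^{d+1}(X,\R)$. Let $\pi$ be the projection of a tubular neighborhood of $M$, with normal variable $x$. Since $H^{d+1}(M,\R)=0$, we may take the first representative to be $d(|x|^2\pi^*\!\vol_M)$ near $M$. Its period between $M$ and the graph of a normal field $u$ is $\int_M|u|^2\ge0$. A path along which this period decreases has no lift starting at $M$. So the homotopy lifting property depends on harmonicity, which entered through \eqref{eq:div}.
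\end{example}

\subsection{The fibration theorem}

\begin{theorem}[Fibration theorem]\label{thm:main}
Let $1\le d\le n-2$, and let $\cG$ be an isotopy class of non--empty $d$--dimensional submanifolds of $X$, with homology class $h$.
\begin{enumerate}
\item $A\colon\cG\to\Pic_h$ is a surjective Serre fibration.
\item $A\colon\cG^\circ\to\Pic_h$ is a surjective smooth locally trivial fibre bundle.
\item For each $M\in\cG$, the set $|M|\cap\cG^\circ$ is open and dense in $|M|$, and its inclusion is a weak homotopy equivalence.
\item The map $\pi_i(|M|)\to\pi_i(\cG)$ is an isomorphism for $i\ge2$, and there is an exact sequence
\[
1\to\pi_1(|M|)\to\pi_1(\cG)\to H_{d+1}(X,\Z)/\mathrm{torsion}\to\pi_0(|M|)\to * ,
\]
in which a loop of submanifolds is sent to the class it sweeps out.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (2). The set $\cG^\circ$ is not empty by Lemma \ref{lem:generic}. The maps $\Phi_e$ of Theorem \ref{thm:lifting} descend to it, so $A(\cG^\circ)=\Pic_h$. A level set of a smooth map to a finite dimensional manifold is a submanifold if the differential is onto along it \cite[Theorem D]{Gl}. This applies to $F=\cG^\circ\cap A^{-1}(\lambda)$. If $B$ is a small ball around $0\in\cH^*$, then $(e,M)\mapsto\Phi_eM$ is a diffeomorphism from $B\times F$ onto the part of $\cG^\circ$ lying over $\lambda+[B]$.

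For (1), let $M_s\in\cG$ be a continuous family over a cube $I$, and consider a homotopy $A(M_s)+[e(s,\sigma)]$, $0\le\sigma\le1$, where $e(s,\sigma)\in\cH^*$ and $e(s,0)=0$. Lift $M_s$ to a family of embeddings $f_s$, and let $f_{s,t}$ be given by Theorem \ref{thm:deformation}. Fix a metric defining the topology of $E^\infty$. By compactness there are numbers $1>\sigma_1>\sigma_2>\cdots$, tending to $0$, such that
\[
\dist\bigl(\Phi_{e(s,\sigma)}f_{s,t},\,f_{s,t}\bigr)<1/j\qquad\text{for }s\in I,\quad\sigma\le\sigma_j,\quad\tfrac1{j+1}\le t\le1 .
\]
Choose a continuous non--decreasing function $t\colon[0,1]\to[0,1]$ with $t(0)=0$ and $t(\sigma_j)=1/j$. Then $\Phi_{e(s,\sigma)}f_{s,t(\sigma)}$ is continuous for $\sigma>0$, and tends to $f_s$ uniformly as $\sigma\to0$. This is a lift of the given homotopy.

For (3), openness is clear, and density is Theorem \ref{thm:deformation} with $I$ a point. The same theorem deforms any map $(I,\partial I)\to(|M|,|M|\cap\cG^\circ)$, through maps of pairs, to a map into $\cG^\circ$. Hence the inclusion is a weak homotopy equivalence.

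Finally, (4) is the homotopy sequence of the fibration (1), combined with \eqref{eq:variation}.
\end{proof}

\begin{remark}
The set $\cG^\circ$ is the largest open set on which $A$ can be a smooth bundle, and by Example \ref{ex:torus} it may be smaller than $\cG$. We have not decided whether the fibration in (1) is always locally trivial in the topological sense.
\end{remark}

\section{Realization of harmonic gerbes by points and submanifolds}\label{sec:realization}

For $d=0$ the components $\Pic_m$ are indexed by the degree $m\in\Z$, and $b=b_1(X)$. On a Riemann surface $b/2$ points are enough for the inversion problem. In higher dimensions the optimal bound is twice as large. The first half of the next theorem is the familiar degree argument for Jacobi inversion.

\begin{theorem}\label{thm:points}
Let $n\ge3$.
\begin{enumerate}
\item For $m\ge b$, every element of $\Pic_m$ is the Abel gerbe of $m$ distinct positively oriented points.
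\item For every $b\ge1$ there is a metric on the connected sum of $b$ copies of $S^1\times S^{n-1}$ for which some element of $\Pic_{b-1}$ is not of the form $A(p_1+\dots+p_{b-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose disjoint embedded loops $\gamma_1,\dots,\gamma_b$ which represent a basis of $H_1(X,\Z)$ modulo torsion, and a set $Z_0$ of $m-b$ points outside them. By \eqref{eq:abel}, the map
\begin{equation}\label{eq:loops}
(S^1)^b\to\Pic_m,\qquad(t_1,\dots,t_b)\mapsto A\bigl(Z_0+\gamma_1(t_1)+\dots+\gamma_b(t_b)\bigr)
\end{equation}
induces an isomorphism of fundamental groups. It has degree $\pm1$, so it is onto.

(2) Remove $b$ balls from $S^n$ and one ball from each copy of $S^1\times S^{n-1}$. Give these pieces fixed metrics which are round cylinders near the boundary. Join the copies to the sphere by necks $S^{n-1}\times[0,T]$, where $T$ is a large integer. Let $\theta_1,\dots,\theta_b$ be the harmonic forms dual to the $b$ circles. They identify $\Jac$ with $(\R/\Z)^b$, and the coordinates of $A(p-p_0)$ are $j_i(p)=\int_{p_0}^p\theta_i$.

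The class of $\theta_i$ has a representative which is supported in the $i$--th copy and independent of $T$. Since $\theta_i$ minimizes the $L^2$ norm in its class, $\|\theta_i\|^2\le C$. On some segment of length one of the $i$--th neck we therefore have $\int|\theta_i|^2\le C/T$. By the interior elliptic estimate, $|\theta_i|\le C'T^{-1/2}$ on the middle sphere $\Sigma_i$ of this segment.

Let $X_i$ be the side of $\Sigma_i$ containing the $i$--th copy. The sets $X_i$ are disjoint. On the other side of $\Sigma_i$ the form $\theta_i$ has no periods, so it is the differential of a harmonic function. By the maximum principle, $j_i$ maps $X-X_i$ into an arc $I_i\subset\R/\Z$ of length at most $\pi C'T^{-1/2}$. For large $T$ the sum of $b-1$ copies of $I_i$ omits some point $y_i\in\R/\Z$.

Given $p_1,\dots,p_{b-1}$, some $X_i$ contains none of these points. For this $i$ we have $\sum_lj_i(p_l)\ne y_i$. Hence the class $(b-1)A(p_0)+(y_1,\dots,y_b)$ is not attained.
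\end{proof}

For general $d$ we use three known results on closed oriented manifolds.

\smallskip\noindent
(T1) If $d\le6$ or $d\ge n-2$, every class in $H_d(X,\Z)$ is represented by a submanifold (Thom \cite[Ch.~II]{Th}; see also \cite[Section 2]{BHK} and \cite[Section 1.2]{ABCD}).

\smallskip\noindent
(T2) If $u\in H^*(X,\Z)$ is dual to a submanifold, then its reduction $\bar u$ modulo $3$ satisfies $\beta P^1\bar u=0$. Here $P^1$ is the Steenrod power and $\beta$ the Bockstein operator \cite[Th\'eor\`eme II.20]{Th}.

\smallskip\noindent
(T3) For $1\le d\le n-1$, every non--zero class in $H_d(X,\Z)$ contains an integral cycle which is a smooth oriented embedded submanifold of the complement of the $(d-5)$--skeleton of a smooth triangulation \cite[Theorem 1.1]{ABCD}.

\begin{theorem}[Realization theorem]\label{thm:realization}
Let $0\le d\le n-1$, $h\in H_d(X,\Z)$ and $\lambda\in\Pic_h$.
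\begin{enumerate}
\item $\lambda$ is the Abel gerbe of a submanifold if and only if $h$ is the class of a submanifold.
\item For given $n$ and $d$, this holds for all $X$ and all $\lambda$ if and only if $d\le6$ or $d\ge n-2$.
\item In every case, $\lambda$ is the Abel gerbe of an integral cycle which is a smooth embedded submanifold outside the $(d-5)$--skeleton of a triangulation.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Necessity is clear. Let $M$ represent $h$. If $1\le d\le n-2$, we add a small sphere if $M$ is empty, and apply Theorem \ref{thm:inversion}.

If $d=n-1$, take a coordinate ball disjoint from $M$. Finitely many concentric balls in it, with distinct radii, can be given any positive total volume. Adding their boundaries to $M$, we reach every element of $\Pic_h$ by \eqref{eq:abel}.

If $d=0$ and $n\ge3$, we use \eqref{eq:loops}, allowing the points of $Z_0$ to have either sign. If $d=0$ and $n=2$, then $\lambda$ is the class of a divisor by Jacobi's theorem. By Bertini's theorem this divisor is linearly equivalent to a difference of two disjoint effective divisors without multiple points.

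(2) Sufficiency follows from (1) and (T1). For necessity we use products of lens spaces, as in \cite{Th} and \cite[Remark 2]{BHK}. Let $d\ge7$ and $k=n-d\ge3$. Let $L^7$ and $L^3$ be lens spaces with fundamental group $\Z/3$. Let $a$, $a'$ be generators of their first cohomology modulo $3$, and put $x=\beta a$, $x'=\beta a'$. The integral Bockstein of $aa'$ is a class $u\in H^3(L^7\times L^3,\Z)$ with
\[
\bar u=xa'-ax',\qquad P^1\bar u=x^3a',\qquad\beta P^1\bar u=x^3x'\ne0 .
\]
Put $X=L^7\times L^3\times S^{d-7}\times S^{k-3}$, omitting spheres of dimension zero. The product of $u$ with the orientation class of $S^{k-3}$ (or $u$ itself, if $k=3$) has degree $k$ and is not annihilated by $\beta P^1$. By (T2) its dual $h$ is not the class of a submanifold.

(3) If $h=0$, $d=0$ or $d=n-1$, this follows from (1) and (T1). Otherwise take the cycle given by (T3), and apply Theorem \ref{thm:inversion} at one of its smooth points, with $U$ disjoint from the skeleton.
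\end{proof}

\end{document}
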